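\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\delb}{\overline{\partial}}
\newcommand{\ov}{\overline}

\title{Chern classes of Levi non-degenerate CR manifolds via three-sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Takeuchi's theorem on the non-vanishing of Chern monomials on closed Levi non-degenerate CR manifolds. The examples are obtained as quotients of products of three-sphere bundles whose real Euler classes are zero. On such a product the Chern roots generate a truncated polynomial ring, from which the non-vanishing can be read off. All the bases needed come from one explicit group law on $\bbC^{3}$.
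\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Strict pseudoconvexity constrains the real cohomology of a closed CR manifold of dimension $2n+1 \geq 5$. A product of classes of degree at most $n-1$ is zero once its total degree reaches $n+2$, by work of Bungart~\cite{Bun} and Popescu-Pampu~\cite{PP}. Takeuchi~\cite{Tak20} obtained the same bound for arbitrary products of Chern classes, and asked whether it survives when the Levi form is only non-degenerate. He recently showed that in general it does not.

\begin{theorem}[Takeuchi~\cite{Tak26}]
\label{thm:main}
Let $n \geq 2$ and $m$ be integers with $\lceil n/4 \rceil \leq m \leq \lfloor n/2 \rfloor$. There is a closed Levi non-degenerate CR manifold $S$, of dimension $2n+1$ and signature $(\lfloor n/2 \rfloor, \lceil n/2 \rceil)$, on which
\[
	c_{r_{1}}(T^{1,0}S) \dotsm c_{r_{k}}(T^{1,0}S) \neq 0
	\quad \text{in } H^{\ast}(S;\bbR)
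\]
whenever $k \geq 1$, $1 \leq r_{1}, \dots, r_{k} \leq m$, and $|r| \coloneqq r_{1} + \dots + r_{k} \leq n-m$.
\end{theorem}

The smallest value of $m$ gives $c_{1}^{\lfloor 3n/4 \rfloor} \neq 0$, which violates both bounds when $n = 4$ or $n \geq 6$.

The proof in \cite{Tak26}, the only one we know of, takes $S$ to be a circle bundle over a pseudo-K\"ahler manifold $(Y,\omega)$. The Euler class of this bundle is non-zero, and the task is to show that it divides none of the Chern monomials in question. This is done by constructing a class annihilated by $[\omega]$ and evaluating its pairings with the monomials, through integration along the fibers of projective bundles and a generating function.

We work instead with three-sphere bundles whose real Euler class is \emph{zero}. The cohomology of the base then injects into that of the total space, so there is no divisibility question. Such a sphere bundle is a real hypersurface in a vector bundle of rank two, and its Levi form and Chern classes are immediate from those of the vector bundle. Thus the auxiliary class, its pairings, and the geometry and cohomology of projective bundles all drop out. We also replace the three separately constructed blocks of \cite{Tak26} by the truncations of one group law, written in holomorphic coordinates. No integrability check, Baker--Campbell--Hausdorff formula, or rational Nomizu theorem is then needed for the bases. Besides the Whitney, Gysin, and K\"unneth formulas, we quote only the existence of a line bundle with prescribed integral curvature.

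What is new is the proof; the examples are close to Takeuchi's (Remark~\ref{rem:comparison}). We take from \cite{Tak26} the use of a segment of pseudo-K\"ahler forms whose endpoints have zero cup product, the Lie algebra of the three-dimensional base, and the cyclic distribution of indices among $m$ factors. The first of these has a symplectic antecedent in Cho~\cite{Cho}. Our sphere bundles are an indefinite version of Yamazaki's fiber joins~\cite{Yam}; see also \cite{BT}. We combine them by the join of Sasakian geometry~\cite[Section~2]{BGO}, which goes back to Wang and Ziller~\cite{WZ}. Chern monomials were already detected by pulling back to a product of CR manifolds in \cite[Proposition~4.2]{Tak20}, for boundaries of Stein domains.

Section~\ref{section:joins} treats joins and Section~\ref{section:sphere-bundles} treats sphere bundles. The bases are given in Section~\ref{section:bases}, and Theorem~\ref{thm:main} is deduced in Section~\ref{section:monomials}.

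All cohomology has real coefficients. Pullbacks from the factors of a product are left implicit. The signature of a real $(1,1)$-form $\omega$ is that of the Hermitian form $-\sqrt{-1}\,\omega(Z,\ov{W})$.

\section{Joins of CR manifolds}
\label{section:joins}

Let $\theta$ be a nowhere-zero real one-form on a manifold $M$ of dimension $2n+1$. A \emph{CR structure} on $\ker\theta$ is a complex subbundle $T^{1,0}M$, closed under Lie brackets, with $\ker\theta \otimes \bbC = T^{1,0}M \oplus \ov{T^{1,0}M}$. It is \emph{Levi non-degenerate of signature $(p,q)$}, where $p+q=n$, if the Levi form $-\sqrt{-1}\,d\theta(Z,\ov{W})$ on $T^{1,0}M$ has $p$ positive and $q$ negative eigenvalues everywhere.

We call such a pair $(M,\theta)$ \emph{regular} if $M$ is closed and has a free circle action that preserves $T^{1,0}M$ and $\theta$ and whose generator $T$ satisfies $\theta(T)=1$. Then $(M,-\theta)$, with the same CR structure and the inverse action, is regular of signature $(q,p)$.

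\begin{lemma}
\label{lem:join}
Let $(M_{j},\theta_{j})$ be regular of signature $(p_{j},q_{j})$ for $1 \leq j \leq m$. There are a closed Levi non-degenerate CR manifold $S$ of signature $(\sum p_{j}, \sum q_{j})$ and a smooth map $f \colon M_{1} \times \dots \times M_{m} \to S$ with
\[
	f^{\ast} T^{1,0}S \cong T^{1,0}M_{1} \oplus \dots \oplus T^{1,0}M_{m}.
\]
\end{lemma}

\begin{proof}
Let $f$ be the quotient map for the free action of the torus
\[
	K \coloneqq \{ (t_{1},\dots,t_{m}) \in (S^{1})^{m} \mid t_{1} \dotsm t_{m} = 1 \}.
\]
The kernel of $df$ consists of the vectors $\sum x_{j}T_{j}$ with $\sum x_{j}=0$. So the invariant form $\sum\theta_{j}$ equals $f^{\ast}\theta$ for a one-form $\theta$ on $S$, and $df$ maps $\bigoplus\ker\theta_{j}$ isomorphically onto $\ker\theta$ at each point. The $K$-invariant bundle $V \coloneqq \bigoplus T^{1,0}M_{j}$ therefore descends to a bundle $T^{1,0}S$ with $\ker\theta\otimes\bbC = T^{1,0}S \oplus \ov{T^{1,0}S}$. Its sections correspond to the invariant sections of $V$, so they are closed under brackets. Since $f^{\ast}d\theta=\sum d\theta_{j}$, its Levi form is the orthogonal sum of those of the factors.
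\end{proof}

\section{CR structures on three-sphere bundles}
\label{section:sphere-bundles}

We use the following standard fact~\cite[Chapter~V, Theorem~13.9]{Dem}. On a closed complex manifold, every closed real $(1,1)$-form with integral periods is the Chern form $-\frac{\sqrt{-1}}{2\pi}\partial\delb\log h$ of a Hermitian holomorphic line bundle. Here $h$ is the squared norm of a local holomorphic frame.

\begin{proposition}
\label{prop:sphere-bundle}
Let $B$ be a closed complex manifold of dimension $\ell \geq 1$ with $T^{1,0}B$ smoothly trivial. Suppose that two closed real $(1,1)$-forms $\omega_{0},\omega_{1}$ on $B$ satisfy:
\begin{enumerate}
	\item[(a)] $\omega_{0}\wedge\omega_{1}$ is exact;
	\item[(b)] every convex combination of $\omega_{0}$ and $\omega_{1}$ is non-degenerate of signature $(p,q)$;
	\item[(c)] $\omega_{0}$ and $\omega_{1}$ have rational periods.
\end{enumerate}
Then there are a regular pair $(M,\theta)$ of signature $(q+1,p)$ and a class $\xi \in H^{2}(M)$ with
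\[
	c(T^{1,0}M) = 1+\xi, \qquad \xi^{\ell} \neq 0, \qquad \xi^{\ell+1}=0.
\]
\end{proposition}

\begin{proof}
After multiplication by a positive integer, $\omega_{0}$ and $\omega_{1}$ are the Chern forms of Hermitian holomorphic line bundles $L_{0}$ and $L_{1}$. Let $F$ be the squared norm on $E \coloneqq L_{0}\oplus L_{1}$, and let $\pi\colon M \coloneqq \{F=1\}\to B$ be the unit sphere bundle. As a real hypersurface of $E$, it has the CR structure $T^{1,0}M=\ker\partial F \subset T^{1,0}E|_{M}$. Put $\theta \coloneqq \frac{\sqrt{-1}}{2}(\delb F-\partial F)|_{M}$. Multiplication by unit scalars is a free circle action preserving both, and $\theta(T)=F=1$.

Given $x\in B$, choose local holomorphic frames of $L_{0}$ and $L_{1}$ whose squared norms $h_{a}$ satisfy $h_{a}(x)=1$ and $dh_{a}(x)=0$. In the corresponding fiber coordinates, $F=h_{0}|w_{0}|^{2}+h_{1}|w_{1}|^{2}$. At points of $M$ over $x$ we get
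\[
	\partial F=\sum_{a}\ov{w}_{a}\,dw_{a},
	\qquad
	d\theta=\sqrt{-1}\,\partial\delb F
	=\sqrt{-1}\sum_{a}dw_{a}\wedge d\ov{w}_{a}-2\pi\sum_{a}|w_{a}|^{2}\omega_{a}.
\]
Thus $T^{1,0}M$ is the orthogonal sum of a positive line in the fiber and a copy of $T^{1,0}_{x}B$, which has signature $(q,p)$ by (b). This gives the signature $(q+1,p)$.

As smooth bundles, $T^{1,0}M\oplus\bbC\cong T^{1,0}E|_{M}\cong\pi^{\ast}(T^{1,0}B\oplus E)$. By (a), $c_{2}(E)=0$. Hence
\[
	c(T^{1,0}M)=\pi^{\ast}c(E)=1+\xi,
	\qquad
	\xi \coloneqq \pi^{\ast}[\omega_{0}+\omega_{1}].
\]
But $c_{2}(E)$ is also the Euler class of $M\to B$, so $\pi^{\ast}$ is injective by the Gysin sequence. By (b), $(\omega_{0}+\omega_{1})^{\ell}$ is a volume form on $B$. Therefore $\xi^{\ell}\neq0$ and $\xi^{\ell+1}=0$.
\end{proof}

\section{Low-dimensional bases}
\label{section:bases}

\begin{lemma}
\label{lem:bases}
For $\ell=1,2,3$, the hypotheses of Proposition~\ref{prop:sphere-bundle} can be met with $(p,q)=(\lceil\ell/2\rceil,\lfloor\ell/2\rfloor)$.
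\end{lemma}

The proof occupies this section. Put $\zeta \coloneqq (-1+\sqrt{-3})/2$ and $\Lambda \coloneqq \bbZ[\zeta]$. The lattice $\Lambda \subset \bbC$ is a ring, is stable under conjugation, and contains $\sqrt{-3}$.

\subsection{The manifolds}

For $a,z\in\bbC^{3}$, define $\rho(z) \coloneqq z_{2}+\ov{z}_{2}-|z_{1}|^{2}$ and
\[
	a\cdot z \coloneqq \bigl(a_{1}+z_{1},\; a_{2}+z_{2}+\ov{a}_{1}z_{1},\; a_{3}+z_{3}-\rho(a)z_{1}\bigr).
\]
Then $\rho(a\cdot z)=\rho(a)+\rho(z)$, from which associativity follows. Solving $a\cdot z=0$ one coordinate at a time shows that $\bbC^{3}$ is a group and $\Lambda^{3}$ a discrete subgroup. Left translations are complex affine maps, and they preserve the $(1,0)$-coframe
\[
	\varphi_{1} \coloneqq dz_{1},\qquad
	\varphi_{2} \coloneqq dz_{2}-\ov{z}_{1}\,dz_{1},\qquad
	\varphi_{3} \coloneqq dz_{3}+\rho\,dz_{1}.
\]
Differentiation gives
\begin{equation}
\label{eq:structure}
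	d\rho=\varphi_{2}+\ov{\varphi}_{2},\qquad
	d\varphi_{1}=0,\qquad
	d\varphi_{2}=\varphi_{1}\wedge\ov{\varphi}_{1},\qquad
	d\varphi_{3}=d\rho\wedge\varphi_{1}.
\end{equation}
Keeping only the first $\ell$ coordinates, we obtain a group law on $\bbC^{\ell}$ and a complex manifold $B \coloneqq \Lambda^{\ell}\backslash\bbC^{\ell}$, whose tangent bundle is trivialized by $\varphi_{1},\dots,\varphi_{\ell}$. It is compact, because $\Lambda^{\ell}$ moves $z_{1},\dots,z_{\ell}$ in turn into a period parallelogram of $\Lambda$.

\subsection{The forms}

Let $\sigma_{j} \coloneqq \sqrt{-3}\,\varphi_{j}\wedge\ov{\varphi}_{\ell+1-j}$ for $1\leq j\leq\ell$. Since $\ov{\sigma}_{j}=\sigma_{\ell+1-j}$, the following are real $(1,1)$-forms on $B$:
\[
	\renewcommand{\arraystretch}{1.3}
	\begin{array}{c|c|c}
		\ell & \omega_{0} & \omega_{1} \\ \hline
		1 & \sigma_{1} & \sigma_{1} \\
		2 & \sigma_{1}+\sigma_{2} & \sqrt{-3}\,(\sigma_{1}-\sigma_{2}) \\
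		3 & \zeta\sigma_{1}+\sigma_{2}+\ov{\zeta}\sigma_{3} & \ov{\zeta}\sigma_{1}+\sigma_{2}+\zeta\sigma_{3}
	\end{array}
\]

\emph{Closedness and \textup{(a)}.}
For $\ell\leq2$, each $\sigma_{j}$ is closed by \eqref{eq:structure}, and $\omega_{0}\wedge\omega_{1}=0$ because $\sigma_{j}^{2}=0$. For $\ell=3$, \eqref{eq:structure} gives
\[
	d\sigma_{1}=d\sigma_{2}=d\sigma_{3}=\sqrt{-3}\,d\rho\wedge\varphi_{1}\wedge\ov{\varphi}_{1}.
\]
As $\zeta+\ov{\zeta}=\zeta^{2}+\ov{\zeta}^{2}=-1$, both $\omega_{0}$ and $\omega_{1}$ are closed, and
\begin{align*}
	\omega_{0}\wedge\omega_{1}
	&=-\sigma_{1}\wedge\sigma_{3}-\sigma_{2}\wedge(\sigma_{1}+\sigma_{3})\\
	&=-3\,\varphi_{1}\wedge\ov{\varphi}_{1}\wedge\varphi_{3}\wedge\ov{\varphi}_{3}
	+3\,\varphi_{2}\wedge d\rho\wedge(\varphi_{1}\wedge\ov{\varphi}_{3}+\varphi_{3}\wedge\ov{\varphi}_{1})\\
	&=-3\,d(\varphi_{2}\wedge\varphi_{3}\wedge\ov{\varphi}_{3}).
\end{align*}

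\emph{Condition \textup{(b)}.}
The segments $[1,\pm\sqrt{-3}]$ and $[\zeta,\ov{\zeta}]$ avoid $0$. So the Hermitian matrix of any convex combination, in the coframe $(\varphi_{j})$, is antidiagonal with non-zero antidiagonal entries. For $\ell\geq2$ the two corner entries contribute signature $(1,1)$, and for odd $\ell$ the central entry is $\sqrt{3}>0$. The signature is thus $(\lceil\ell/2\rceil,\lfloor\ell/2\rfloor)$.

\emph{Condition \textup{(c)}.}
Represent a class in $H_{2}(B;\bbZ)$ by a singular cycle with all vertices at the image of $0$. Lift each triangle to $\bbC^{\ell}$ and deform it linearly to the affine triangle with the same vertices, which lie in $\Lambda^{\ell}$. Since the deck transformations are affine, these homotopies agree along edges in $B$ and preserve the class. The coefficients of $\omega_{0}$ and $\omega_{1}$ are polynomials in $z,\ov{z}$ over $\Lambda$. Their integrals over such an affine triangle therefore lie in $\bbQ(\zeta)\cap\bbR=\bbQ$. This proves Lemma~\ref{lem:bases}. \qed

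\section{Non-vanishing of Chern monomials}
\label{section:monomials}

\subsection{Proof of the theorem}

For $1\leq j\leq m$, let $\ell_{j}$ be the number of integers in $\{1,\dots,n-m\}$ congruent to $j$ modulo $m$. Since $m\leq n-m\leq3m$, we have $3\geq\ell_{1}\geq\dots\geq\ell_{m}\geq1$. Let $(M_{j},\theta_{j})$ and $\xi_{j}$ be given by Lemma~\ref{lem:bases} and Proposition~\ref{prop:sphere-bundle} with $\ell=\ell_{j}$. The signature of $(M_{j},\theta_{j})$ is $(1,1)$, $(2,1)$, or $(2,2)$ according as $\ell_{j}=1$, $2$, or $3$.

Apply Lemma~\ref{lem:join} to the pairs $(M_{j},(-1)^{j}\theta_{j})$. The signature $(p,q)$ of the resulting manifold $S$ satisfies
\[
	p+q=\sum_{j}(\ell_{j}+1)=n,
	\qquad
	p-q=\sum_{j\,:\,\ell_{j}=2}(-1)^{j}\in\{-1,0,1\},
\]
because the indices with $\ell_{j}=2$ are consecutive. Hence $\dim S=2n+1$, and after changing the sign of $\theta$ if necessary, the signature is $(\lfloor n/2\rfloor,\lceil n/2\rceil)$.

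By the K\"unneth formula, the classes $\xi_{j}$ generate the subring
\begin{equation}
\label{eq:ring}
	\bbR[\xi_{1},\dots,\xi_{m}]\big/\bigl(\xi_{1}^{\ell_{1}+1},\dots,\xi_{m}^{\ell_{m}+1}\bigr)
	\subset H^{\ast}(M_{1}\times\dots\times M_{m}).
\end{equation}
Moreover $f^{\ast}c(T^{1,0}S)=\prod_{j}(1+\xi_{j})$, so $f^{\ast}c_{s}(T^{1,0}S)$ is the sum of all products of $s$ distinct $\xi_{j}$. Read the subscripts of $\xi$ modulo $m$. For $s\leq m$, every product $\xi_{i+1}\dotsm\xi_{i+s}$ is a term of this sum. Consequently, if $r_{1},\dots,r_{k}\leq m$, then
\[
	f^{\ast}\bigl(c_{r_{1}}(T^{1,0}S)\dotsm c_{r_{k}}(T^{1,0}S)\bigr)
\]
is a sum of monomials with positive coefficients, one of which is
\[
	(\xi_{1}\dotsm\xi_{r_{1}})(\xi_{r_{1}+1}\dotsm\xi_{r_{1}+r_{2}})\dotsm(\xi_{|r|-r_{k}+1}\dotsm\xi_{|r|})
	=\xi_{1}\xi_{2}\dotsm\xi_{|r|}.
\]
If $|r|\leq n-m$, then $\xi_{j}$ occurs here at most $\ell_{j}$ times, by the definition of $\ell_{j}$. So this monomial is non-zero in \eqref{eq:ring}. The non-zero monomials form a basis of that ring, so the whole sum is non-zero. Hence the Chern monomial is non-zero on $S$, and Theorem~\ref{thm:main} follows. \qed

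\subsection{Comparison and limitations}

The proof does not depend on the following remarks.

\begin{remark}
\label{rem:comparison}
If $M_{j}$ is the sphere bundle of $E_{j}$, then $S$ is a circle bundle over $\prod_{j}\mathbb{P}(E_{j})$, so it is of the kind considered in \cite{Tak26}. Our bases for $\ell=1,2$ are an elliptic curve and a Kodaira surface, where that paper has a projective line and a torus. For $\ell=3$ both use the free two-step nilpotent Lie algebra $\mathfrak{h}_{7}$ on three generators. Up to the sign of $\varphi_{3}$, \eqref{eq:structure} is the known normal form of its complex structure~\cite{COUV}; for its pseudo-K\"ahler forms, see \cite{CFU}.
\end{remark}

\begin{remark}
The hypothesis $n\leq4m$ enters only through the restriction $\ell\leq3$ in Lemma~\ref{lem:bases}. A base with $\ell=4$ would give $c_{1}^{4}\neq0$ for $n=5$ directly from Proposition~\ref{prop:sphere-bundle}, but we do not know whether one exists. Like \cite{Tak26}, this paper leaves the question of \cite{Tak20} open for $n=2,3,5$.
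\end{remark}

\end{document}
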